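\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Log}{Log}

\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}
\title{Laplacian determinants of periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Summary of results}

This paper solves the inverse problem for the Laplacian
determinant of a periodic graph. Take a connected $\Z^d$-periodic
graph with positive conductances. Its Laplacian acts on functions
with Bloch multipliers $z=(z_1,\dots,z_d)$ by a finite matrix
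$\Delta(z)$, and
$$
P(z)=\det\Delta(z)
$$
is the \emph{characteristic polynomial} of the graph. It
enumerates cycle-rooted spanning forests \cite{Fo,Ke1}, and its
zero set is the Fermi variety at zero energy. The problem is to
say which Laurent polynomials arise in this way.

The answer is understood for planar graphs. For $d=1$ the roots of
$P$ are then positive and, apart from a double root at $1$,
simple \cite{Ke2}. For $d=2$ one obtains the centrally symmetric
Harnack curves with a node at $(1,1)$, see \cite{GK,Ke1,Ke2}. In
another direction, Silver and Williams \cite{SW} allowed
conductances of both signs and showed, for $d=1$, that every
palindromic polynomial vanishing at $1$ occurs. For positive
conductances without planarity we know of no earlier
characterization in any dimension.

We prove that a real Laurent polynomial $P$ occurs if and only if
it satisfies $P(z)=P(1/z)$, is positive on the unit torus except
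for a nondegenerate zero at $z=1$, and
\begin{equation}\label{main}
\int_{[-\pi,\pi]^d}\log P(e^{i\phi})\,\cos(k\cdot\phi)\,d\phi<0
\qquad\textup{for all } k\in\Z^d\setminus\{0\}\,.
\end{equation}
This is Theorem \ref{tund}. For a given $P$, all but finitely many
of the inequalities \eqref{main} follow from the other conditions.
The more general Theorem \ref{tmain} also gives necessary and
sufficient conditions for massive Laplacians and for directed
graphs, that is, for all irreducible periodic Markov chains of
finite range. One consequence is that every algebraic hypersurface
in $(\C^*)^d$ which misses the unit torus is a part of the Fermi
variety of some periodic graph.

The necessity of \eqref{main} is classical in nature. Up to a
negative factor, the integral is the measure of the random walk
loops in the homology class $k$, see \cite{LJ}. Our result says
that these measures obey no further constraints. In this respect
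it resembles the theorem of Boyle and Handelman \cite{BH}, which
describes the nonzero spectra of primitive matrices by a Perron
condition and conditions on traces. That theorem fails for
symmetric matrices \cite{JLL}. By contrast, for periodic graphs the
symmetry of the conductances costs nothing beyond the identity
$P(z)=P(1/z)$.

The proof has three steps. We first show that a high root $Q$ of
$P+\delta$ has negative nonconstant Laurent coefficients. For
power series in one variable, a statement of this kind is due to
Laffey, Loewy and \v Smigoc \cite{LLS}. From $Q$ we build a matrix
with determinant $P$ and the right signs, whose entries are
infinite series. Finally, we replace the series by polynomials,
keeping the determinant, the signs, and the symmetry. This last
step is the main new ingredient. The general plan of reaching a
nonnegative matrix through a factorization of power series comes
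from Kim, Ormes and Roush \cite{KOR}. Elementary operations on
polynomial matrices that respect signs are a standard tool in
symbolic dynamics, see \cite{BS}.

\section{Background}

\subsection{Laurent series}

\subsubsection{}

We write $F[k]$ for the coefficient of $z^k$, $k\in\Z^d$, in a
Laurent series $F$, and $F\preceq G$ if $F[k]\le G[k]$ for all $k$.
We put $F^*(z)=F(1/z)$ and call $F$ \emph{even} if $F^*=F$. The
point $(1,\dots,1)$ of the unit torus $\T^d$ is denoted by $1$.
The variable $\phi$ ranges over $[-\pi,\pi]^d$, and $\Log$ is the
principal logarithm.

A real series is \emph{obtuse} if $F[k]\le0$ for all $k\ne0$. A
square matrix $K$ of series is obtuse if its diagonal entries are
obtuse and its other entries are $\preceq0$. It is
\emph{Hermitian} if $K_{ji}=K_{ij}^*$ for all $i,j$.

\subsubsection{}

For $X\subset\R^d$, the \emph{tube} over $X$ and the support
function of $X$ are
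$$
\cT(X)=\{e^{x+i\phi} : x\in X\}\subset(\C^*)^d\,,\qquad
h_X(k)=\sup_{x\in X}k\cdot x\,.
$$
A holomorphic function on the tube over an open convex set is the
locally uniform sum of its Laurent series. For a compact subset $X$
of that set, Cauchy's inequality reads
\begin{equation}\label{Cauchy}
|F[k]|\le e^{-h_X(k)}\,\max_{\cT(X)}|F|\,.
\end{equation}
Logarithms and powers on a tube always refer to the branch that is
real at the positive points $e^x$.

\subsection{Periodic networks}\label{snet}

A \emph{network} has the vertex set $\{1,\dots,n\}\times\Z^d$, for
some $n$, together with translation invariant conductances
$c(u,v)\ge0$, $u\ne v$, and masses $m(u)\ge0$. We require that for
each $u$ only finitely many $c(u,v)$ are nonzero, and that the
directed graph formed by the pairs with $c(u,v)>0$ is strongly
connected. The network is \emph{undirected} if $c(u,v)=c(v,u)$, and
\emph{massless} if $m=0$. Its Laplacian is
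$$
\Delta F(u)=m(u)F(u)+\sum_v c(u,v)\big(F(u)-F(v)\big)\,.
$$
On functions of the form $F(i,k)=z^kF_i$ it acts by an $n\times n$
matrix $\Delta(z)$, and we set $P=\det\Delta(z)$.

Thus a matrix of real Laurent polynomials comes from a network
exactly when it is obtuse, its row sums at $z=1$ are nonnegative,
and the graph it defines is strongly connected. The row sums are
the masses. The network is undirected exactly when the matrix is
Hermitian.

\subsection{Coefficients of high powers}

Let $D\subset\R^d$ be open and convex. Let $\psi$ be holomorphic
on $\cT(D)$ and positive at the positive points, and put
$\Lambda(x)=\log\psi(e^x)$. We call $\psi$ \emph{regular} on $D$ if
the Hessian $\Lambda''$ is positive definite, the sets
$D_\lambda=\{x\in D:\Lambda(x)\le\lambda\}$ are compact, and
\begin{equation}\label{aper}
|\psi(e^{x+i\phi})|<\psi(e^x)\,,\qquad x\in D\,,\ \phi\ne0\,.
\end{equation}
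The following saddle point estimate is familiar from the theory of
random walks \cite{NS}. We recall the proof because our $\psi$ may
have negative coefficients. The exponent $s$ is a positive integer
or, when $\psi$ has a holomorphic logarithm, any positive real
number.

\begin{Lemma}\label{lpow}
Let $\psi$ be regular on $D$.
\begin{enumerate}
\item[\textup{(a)}] If $D$ is bounded and $\eta>0$, then
$\psi^s[k]>0$ whenever $s\ge\eta|k|$ and $s$ is large enough.
\item[\textup{(b)}] For $\lambda>\min\Lambda$ there is $\gamma>0$
with the following property. For all large $|k|$ there is a real
number $\sigma$, $\gamma|k|\le\sigma\le|k|/\gamma$, such that
$$
\psi^s[k]\ge\gamma\,|k|^{-d/2}\,e^{\lambda s-h_{D_\lambda}(k)}
\qquad\textup{for } |s-\sigma|\le1\,.
$$
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that $k=s\nabla\Lambda(x)$, with $x$ in a fixed compact
subset of $D$. We have
$$
\psi^s[k]=\frac{e^{s\Lambda(x)-k\cdot x}}{(2\pi)^d}
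\int\left(\frac{\psi(e^{x+i\phi})}{\psi(e^x)}\right)^s
e^{-ik\cdot\phi}\,d\phi\,.
$$
Near $\phi=0$ the integrand is
$\exp\big(-\frac s2\Lambda''(\phi,\phi)+O(s|\phi|^3)\big)$.
Together with \eqref{aper}, this bounds its modulus everywhere by
$e^{-\gamma_1s|\phi|^2}$ for some $\gamma_1>0$. Substituting
$\phi=\xi/\sqrt s$, we see that $s^{d/2}$ times the integral tends
to a positive Gaussian integral, uniformly in $x$. Hence, for
large $s$,
\begin{equation}\label{saddle}
\psi^s[k]\ge\gamma_2\,s^{-d/2}e^{s\Lambda(x)-k\cdot x}\,,
\qquad\gamma_2>0\,.
\end{equation}

The map $\nabla\Lambda$ is a diffeomorphism of $D$ onto an open
set. If $D$ is bounded, this set is $\R^d$, since
$\Lambda(x)-\xi\cdot x$ attains its minimum for every $\xi$. The
preimage of the ball $|\xi|\le1/\eta$ is then compact, which
gives (a).

For (b), let $y\in\partial D_\lambda$ maximize $k\cdot y$. Then
$k=\sigma\nabla\Lambda(y)$, with $\sigma$ comparable to $|k|$. If
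$|s-\sigma|\le1$, then $k/s=\nabla\Lambda(x)$ for some
$x=y+O(1/|k|)$. The exponent in \eqref{saddle} is therefore
$\lambda s-h_{D_\lambda}(k)+O(1)$.
\end{proof}

\section{The realization problem}

\subsection{Admissible polynomials}\label{sadm}

Let $P$ be a real Laurent polynomial and put $f(x)=P(e^x)$. We say
that $P$ is \emph{admissible} if it is of one of two types.

\subsubsection{Centered type}

Here we set $\Omega=\partial\Omega=\{0\}$ and require the following.
\begin{enumerate}
\item[(C1)] We have $f(0)=0$, $\nabla f(0)=0$, and $f''(0)$ is
negative definite.
\item[(C2)] On $\T^d\setminus\{1\}$ the polynomial $P$ has no zeros,
and it has a continuous logarithm whose imaginary part tends to $0$
at $1$.
\item[(C3)] The Fourier coefficients $\ell_k$ of $-\log P$ are
positive for all $k\ne0$.
\end{enumerate}

\subsubsection{Noncentered type}

Here we require a compact convex set $\Omega\ni0$, with nonempty
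interior and smooth boundary, such that the following holds.
\begin{enumerate}
\item[(N1)] On $\partial\Omega$ we have $f=0$, $\nabla f\ne0$, and
$f''$ is negative definite on the tangent hyperplane.
\item[(N2)] The only zeros of $P$ in $\cT(\partial\Omega)$ are the
positive points.
\item[(N3)] On the tube over the interior of $\Omega$ we have
$P=\exp(-\sum\ell_kz^k)$, where the $\ell_k$ are real, and positive
for all $k\ne0$.
\end{enumerate}

The centered type corresponds to walks with neither killing nor
drift. Our main result is the following.

\begin{Theorem}\label{tmain}
A real Laurent polynomial $P$ is the characteristic polynomial of a
network if and only if it is admissible. The network can be chosen
undirected if and only if, in addition, $P$ is even. It is massless
if and only if $P(1)=0$.
\end{Theorem}

We check necessity now. Sufficiency occupies Sections \ref{sroot}
and \ref{sconstr}.

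\subsection{Necessity}\label{snec}

\begin{Proposition}\label{pnec}
The characteristic polynomial of a network is admissible. It is
even if the network is undirected, and it vanishes at $1$ if and
only if the network is massless. For an undirected massless
network it is of centered type.
\end{Proposition}

\begin{proof}
Write $\Delta=R\,(I-A)$, with the constant $R$ so large that the
entries of $A$ are $\succeq0$ and the diagonal ones have positive
constant terms. By strong connectivity, every monomial $z^k$
occurs in $(A^j)_{11}$ for some $j$.

The matrix $A(e^x)$ is primitive. Its Perron eigenvalue $\rho(x)$
is analytic in $x$, and it tends to infinity with $|x|$ because
$\rho(x)^j\ge (A^j)_{11}(e^x)$. The Hessian of $\log\rho$ in a
direction $\xi$ is an asymptotic variance. It vanishes only if
$\xi\cdot k$ is a fixed multiple of the length for all closed
walks in the quotient graph, $k$ being the displacement of the
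walk, see \cite[Chapter 4]{PP}. The constant terms on the diagonal
force this multiple to be zero, and then $\xi=0$. So the Hessian is
positive definite.

For $\phi\ne0$ the spectral radius of $A(e^{x+i\phi})$ is less than
$\rho(x)$. Indeed, in the case of equality Wielandt's theorem
\cite[Theorem 8.4.5]{HJ} gives
$|(A^j)_{11}(e^{x+i\phi})|=(A^j)_{11}(e^x)$ for all $j$. This forces
$e^{ik\cdot\phi}=1$ for all $k$.

Let $\Omega=\{\rho\le1\}$. Since $A(1)$ is substochastic, we have
$\rho(0)\le1$, with equality exactly in the massless case. Near
$\{\rho=1\}$, the function $f$ is the product of $1-\rho$ and a
positive analytic function. For $0<r\le1$ we have
\begin{equation}\label{loops}
-\log\det(I-rA)=\sum_{j\ge1}\frac{r^j}{j}\tr A^j
\end{equation}
on the tube over $\{r\rho<1\}$, and all coefficients of this series
are positive.

If $\min\rho<1$, these facts give (N1)--(N3). If $\min\rho=1$,
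then $\Omega=\{0\}$ and we get (C1). The logarithm in (C2) is
$n\log R+\sum\Log(1-\lambda)$, the sum being over the eigenvalues
$\lambda$ of $A(e^{i\phi})$. To get (C3), let $r\to1$ in
\eqref{loops}. Dominated convergence applies because
$|1-r\lambda|\ge|1-\lambda|/2$ for $|\lambda|\le1$ and $\log|P|$ is
integrable on $\T^d$.

In the undirected case $\Delta(1/z)$ is the transpose of
$\Delta(z)$, so $P$ is even and $\rho(-x)=\rho(x)$. Then
$\min\rho=\rho(0)$, which proves the last claim.
\end{proof}

\section{Roots of admissible polynomials}\label{sroot}

In this section and the next, $P$ is a fixed admissible polynomial.

\subsection{Adding a constant}

For $t>0$, let $\Omega_t$ be the connected component of $\{f>-t\}$
that contains $\Omega$. It is symmetric about the origin if $P$ is
even.

\begin{Lemma}\label{lreg}
For small $t>0$ the set $\Omega_t$ is bounded and convex, and the
function $\psi=t/(P+t)$ is regular on $\Omega_t$ and has a
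holomorphic logarithm on $\cT(\Omega_t)$.
\end{Lemma}

\begin{proof}
By (C1) or (N1), for small $t$ the set $\Omega_t$ lies in an
arbitrarily small neighborhood of $\Omega$ and is bounded by a
smooth level set of $f$ with positive curvature. Hence it is
convex. The function $\Lambda=\log t-\log(f+t)$ tends to infinity
at its boundary. Putting $u=f(x)+t>0$, we have to show that
\begin{equation}\label{two}
(\nabla f\cdot\xi)^2-u f''(\xi,\xi)>0\,,\qquad
|P(e^{x+i\phi})+t|>u
\end{equation}
for $x\in\Omega_t$, $\xi\ne0$ and $\phi\ne0$.

We start near $\partial\Omega$. By (C1) or (N1) and compactness,
there are $\gamma,L>0$ and a bounded open neighborhood $W$ of
$\partial\Omega$ on which
$$
f''(\xi,\xi)\le-2\gamma|\xi|^2+L\,(\nabla f\cdot\xi)^2\,.
$$
Taking $W$ and $t$ small, we have $2uL\le1$ on $W$. The first
inequality in \eqref{two} follows. Next, write
$P(e^{x+i\phi})-f(x)=\alpha+i\beta$. Then
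$$
\alpha=-\tfrac12f''(\phi,\phi)+O(|\phi|^4)\,,\qquad
\beta=\nabla f\cdot\phi+O(|\phi|^3)\,.
$$
Hence $\alpha\ge\gamma|\phi|^2-L\beta^2-O(|\phi|^4)$, which exceeds
$-L\beta^2$ for $0<|\phi|\le\phi_0$, with some fixed $\phi_0>0$.
For such $\phi$,
$$
|u+\alpha+i\beta|^2-u^2\ge2u\alpha+\beta^2>(1-2uL)\beta^2\ge0\,.
$$
For $|\phi|\ge\phi_0$ and $x$ near $\partial\Omega$, the modulus of
$P(e^{x+i\phi})$ is bounded away from zero by (C2) or (N2). After
shrinking $W$ and $t$ once more, we get \eqref{two} on
$W\cap\Omega_t$.

In the centered case this covers all of $\Omega_t$. In the
noncentered case there remains the compact set $\Omega\setminus W$.
There, by (N3), the Hessian of $-\log f$ is positive definite and
$$
\log|P(e^{x+i\phi})|-\log f(x)
=\sum_k\ell_k\,e^{k\cdot x}(1-\cos k\cdot\phi)\ge\gamma'|\phi|^2
$$
with $\gamma'>0$. Replacing $P$ by $P+t$ changes the Hessian by
$O(t)$. It changes the left side of the last formula by
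$O(t|\phi|^2)$, since that side is smooth, even in $\phi$, and zero
at $\phi=0$. So \eqref{two} holds for small $t$.

In particular, $P+t$ has no zeros in $\cT(\Omega_t)$, and it
suffices to find a continuous logarithm on one torus in this tube.
We take
\begin{equation}\label{logt}
\log P+\Log(1+t/P)\,.
\end{equation}
In the noncentered case this works on the torus over a fixed
interior point of $\Omega$. In the centered case we use $\T^d$.
Near $1$ the real part of $P$ is nonnegative, and away from $1$ the
modulus of $P$ is bounded below. So \eqref{logt} is continuous on
$\T^d\setminus\{1\}$ and agrees with $\Log(P+t)$ near $1$.
\end{proof}

We fix such a $t$. For $0<\delta\le t/2$ we put $a=1-\delta/t$, so
that
\begin{equation}\label{Pdelta}
P+\delta=t\,\psi^{-1}(1-a\psi)\,.
\end{equation}
The set $\Omega_\delta=\{x\in\Omega_t:\Lambda(x)<-\log a\}$ is
convex, and $|a\psi|<1$ on the tube over it. Therefore $P+\delta$
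has a holomorphic logarithm on $\cT(\Omega_\delta)$.

\subsection{Signs of the coefficients}

\begin{Proposition}\label{proot}
There are $\delta\in(0,t/2]$ and an integer $N\ge1$ such that all
nonconstant coefficients of
$$
Q=(P+\delta)^{1/(N+1)}
$$
are negative.
\end{Proposition}

\begin{proof}
Let $0<\delta\le t/2$ and $0<\theta\le1/2$. We first treat large
$|k|$, with all constants independent of $\delta$ and $\theta$. In
the expansion $(1-y)^\theta=1-\theta\sum_{j\ge1}\beta_jy^j$ we have
$$
\beta_j=\frac1j\prod_{i=1}^{j-1}\Big(1-\frac\theta i\Big)\,,
\qquad j^{-2}\le\beta_j\le1\,.
$$
By \eqref{Pdelta}, for $k\ne0$,
\begin{equation}\label{expand}
-\frac{(P+\delta)^\theta[k]}{\theta\,t^\theta}
=\Big(\frac{1-\psi^{-\theta}}{\theta}\Big)[k]
+\sum_{j\ge1}\beta_j\,a^j\,\psi^{j-\theta}[k]\,.
\end{equation}

Since $\Lambda(0)\le0$, the sets $D_1$ and $D_2$ are nonempty. Let
$h_1$ and $h_2$ be their support functions. Choose $\eta>0$ so that
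$h_2(k)-h_1(k)\ge3\eta|k|$ and $\eta<\gamma/2$, where $\gamma$ is the
constant of Lemma \ref{lpow}(b) for $\lambda=1$.

By \eqref{Cauchy} on $D_2$, the first term on the right of
\eqref{expand} is $O(e^{-h_2(k)})$, and the $j$th term of the sum
has modulus at most $e^{2j-h_2(k)}$. So the first term and the terms
with $j\le\eta|k|$ together contribute
$$
O\big(|k|\,e^{-\eta|k|-h_1(k)}\big)\,.
$$
For large $|k|$, all the remaining terms are positive by Lemma
\ref{lpow}(a). One of them has $|j-\theta-\sigma|\le1$. By Lemma
\ref{lpow}(b) and $a\ge1/2$, it is at least
$$
j^{-2}\,2^{-j}\,\gamma\,|k|^{-d/2}e^{j-\theta-h_1(k)}
\ge2\gamma'\,|k|^{-2-d/2}e^{-h_1(k)}
$$
for some $\gamma'>0$. We conclude that there is a finite set
$B\ni0$, independent of $\delta$ and $\theta$, such that
\begin{equation}\label{far}
-\frac{(P+\delta)^\theta[k]}{\theta\,t^\theta}
\ge\gamma'\,|k|^{-2-d/2}e^{-h_1(k)}>0\,,\qquad k\notin B\,.
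\end{equation}

As $\delta\to0$, each coefficient of $\log(P+\delta)$ tends to the
corresponding $-\ell_k$. In the noncentered case the convergence is
uniform on a torus over the interior of $\Omega$. In the centered
case it follows from \eqref{logt}, with $\delta$ in place of $t$,
by dominated convergence on $\T^d$. We fix $\delta$ so that these
coefficients are negative for all $k\in B\setminus\{0\}$. Since
$\big((P+\delta)^\theta-1\big)/\theta$ tends to $\log(P+\delta)$ as
$\theta\to0$, any large $N$ has the required property.
\end{proof}

In the centered case, the proofs of Lemma \ref{lreg} and of
\eqref{far} do not use (C3). Letting $\theta\to0$ and then
$\delta\to0$ in \eqref{far} gives the following.

\begin{Corollary}\label{cfin}
Conditions \textup{(C1)} and \textup{(C2)} imply that $\ell_k>0$
for all but finitely many $k$.
\end{Corollary}

\section{Construction of the network}\label{sconstr}

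We fix $\delta$, $N$ and $Q$ as in Proposition \ref{proot}. All
series in this section converge on $\cT(\Omega_\delta)$.

\subsection{A matrix of infinite range}\label{smodel}

We have $Q=Q[0]\,(1-G)$, where $Q[0]>0$, $G\succeq0$, and
$G(e^x)<1$ on $\Omega_\delta$. Summing the geometric series, we get
$Q^{-1}\succeq Q[0]^{-1}$ and hence
$Q^{-N}\succeq Q[0]^{1-N}Q^{-1}$. We can therefore choose $b>0$ with
$Nb^2Q^{-1}\preceq\frac\delta2\,Q^{-N}$. Put
$$
q=P\,Q^{-N}+Nb^2Q^{-1}\,.
$$
Since $P=Q^{N+1}-\delta$,
$$
q\preceq Q-\tfrac\delta2\,Q^{-N}=\big(P+\tfrac\delta2\big)\,Q^{-N}\,.
$$
Using also $P(1)\ge0$, we find that
\begin{equation}\label{qprop}
q[k]<0\ \textup{ for } k\ne0\,,\qquad q(1)>0\,,\qquad
q(e^x)<0\ \textup{ if } f(x)<-\delta/2\,.
\end{equation}

Consider the matrices, with rows and columns numbered from $0$
to $N$,
$$
M=\begin{pmatrix}
q&-b&\cdots&-b\\
-b&Q&&\\
\vdots&&\ddots&\\
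-b&&&Q
\end{pmatrix},\qquad
U=\begin{pmatrix}
Q^{-N/2}&&&\\
-bQ^{-1/2}&Q^{1/2}&&\\
\vdots&&\ddots&\\
-bQ^{-1/2}&&&Q^{1/2}
\end{pmatrix}.
$$
The matrix $M$ is obtuse, $\det U=1$, and
$M=U^T\diag(P,1,\dots,1)\,U$.

\begin{Lemma}\label{lappr}
The matrix $M$ is a locally uniform limit on $\cT(\Omega_\delta)$ of
real Laurent polynomial matrices $K$ with $\det K=P$. If $P$ is
even, they can be chosen Hermitian.
\end{Lemma}

\begin{proof}
The matrix $U$ is a product of elementary matrices whose entries are
real Laurent polynomials in $Q^{1/2}$. For its diagonal part this
follows from Whitehead's identity $\diag(y,y^{-1})=J(y)J(-1)$, where
$$
J(y)=\begin{pmatrix}1&y\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-y^{-1}&1\end{pmatrix}
\begin{pmatrix}1&y\\0&1\end{pmatrix}.
$$
In each elementary factor, replace the off-diagonal entry by the
partial sum of its Laurent series over a large cube centered at
$0$. The product becomes a polynomial matrix $V$ with $\det V=1$,
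and we take $K=V^T\diag(P,1,\dots,1)\,V$. If $P$ is even, then $K$
is a symmetric matrix with even entries.
\end{proof}

The matrices $K$ need not be obtuse, since their distant
coefficients, though small, may have the wrong sign. We will correct
them by means of the corner entry. By \eqref{qprop}, the function
$q(e^x)$ changes sign well inside its domain of convergence. As a
result, the walk defined by $q$ reaches a distant point $k$ with a
weight exponentially larger than the error at $k$.

\subsection{A majorant}

Let
$$
X=\{x\in\Omega_\delta: f(x)\ge-\tfrac34\delta\}\,,\qquad
Y=\{x\in\Omega_\delta: f(x)\ge-\tfrac78\delta\}\,.
$$
These sets are compact and convex, $0$ is interior to $X$, and $X$
lies in the interior of $Y$. We write $h=h_Y$ and choose $\kappa>0$
with
\begin{equation}\label{gap}
h(k)\ge h_X(k)+4\kappa|k|\ge4\kappa|k|\,.
\end{equation}

By \eqref{qprop}, the sum $\sum_{k\ne0}|q[k]|\,e^{k\cdot x}$ is less
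than $q[0]$ at $x=0$ and greater than $q[0]$ on $\partial X$. Hence
we can find a number $\mu>q[0]$ and a polynomial $p\succeq0$ such
that
\begin{equation}\label{pprop}
\mu\,p[k]<|q[k]|\ \textup{ for } k\ne0\,,\qquad p(1)<1\,,\qquad
p(e^x)>1\ \textup{ on }\partial X\,.
\end{equation}
We take the support of $p$ to be a large cube centered at $0$, with
the point $0$ removed. If $P$ is even, we take $p$ even.

The polynomial $p$ is regular on $\R^d$. The convex set
$\{x: p(e^x)\le1\}$ contains $0$ and misses $\partial X$, so it lies
in $X$. We apply Lemma \ref{lpow}(b) with $\lambda=0$, and note that
every monomial occurs in some power of $p$. In view of \eqref{gap},
this gives integers $j(k)\ge1$, $k\in\Z^d$, and a constant $C$ such
that the numbers $w(k)=1/p^{j(k)}[k]$ satisfy
\begin{equation}\label{wbound}
1\le w(k)\le C\,e^{h(k)-3\kappa|k|}\,.
\end{equation}
For a Laurent polynomial $E\succeq0$ we put
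$\|E\|=\sum_kE[k]\,w(k)$.

\begin{Lemma}\label{lmaj}
Let $E\succeq0$ be a Laurent polynomial with $(\mu+2)\|E\|\le1$.
There is a Laurent polynomial $g$ such that
$$
g\succeq E\,,\qquad \mu(1-p)\,g+2E\preceq1\,,\qquad
g(1)\le C'\|E\|\,,
$$
where $C'$ does not depend on $E$. If $p$ and $E$ are even, so
is $g$.
\end{Lemma}

\begin{proof}
Take
$$
g=E+\frac{\mu+2}{\mu}\sum_kE[k]\,w(k)\,
\big(1+p+\dots+p^{j(k)-1}\big)\,.
$$
Since $(1-p)E\preceq E$ and $w(k)\,p^{j(k)}\succeq z^k$,
\begin{align*}
\mu(1-p)\,g&\preceq\mu E+(\mu+2)\sum_kE[k]\,w(k)\big(1-p^{j(k)}\big)\\
&\preceq\mu E+(\mu+2)\big(\|E\|-E\big)\preceq1-2E\,.
\end{align*}
The bound on $g(1)$ follows from $w\ge1$ and $p(1)<1$.
\end{proof}

\subsection{Correcting the signs}\label{scorr}

\begin{Proposition}\label{pcorr}
There is an obtuse Laurent polynomial matrix $K$, indexed by a finite
set $\{0\}\sqcup I$, with the following properties.
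\begin{enumerate}
\item[\textup{(a)}] Its determinant is a positive constant multiple
of $P$.
\item[\textup{(b)}] We have $K_{00}\preceq\mu(1-p)$, and the entries
$K_{0i}$ and $K_{i0}$ are nonzero for all $i\in I$.
\item[\textup{(c)}] The real matrix $\big(K_{ij}(1)\big)_{i,j\in I}$
maps some positive vector to a positive vector.
\end{enumerate}
If $P$ is even, $K$ can be chosen Hermitian.
\end{Proposition}

\begin{proof}
Let $\eps>0$ be small. We start with a matrix $K$ from Lemma
\ref{lappr} whose entries differ from those of $M$ by at most
$\eps^2$ on $\cT(Y)$. By \eqref{Cauchy},
\begin{equation}\label{err}
\big|(K_{ij}-M_{ij})[k]\big|\le\eps^2e^{-h(k)}\,.
\end{equation}
We modify $K$ twice, keeping its name. The constants implied by
$O(\cdot)$ depend neither on $\eps$ nor on the choice of $K$.

\smallskip
\emph{The corner.} Let $S$ be the finite set of $k\ne0$ with
$K_{00}[k]>0$. Since $q[k]<0$, each of these coefficients is at most
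$\eps^2e^{-h(k)}$. Put
$$
m_k=\eps\,e^{-\kappa|k|}\,,\qquad
\tau_k=\eps\,e^{\kappa|k|-h(k)}\,.
$$
Then $m_k\tau_k=\eps^2e^{-h(k)}$, and $\tau_k\le\eps$ by \eqref{gap}.
For each $k\in S$ we adjoin a row and a column, labeled by $k$,
whose only nonzero entries are
$$
K_{kk}=m_k\,,\qquad K_{0k}=-m_k(1-\tau_kz^k)\,,\qquad
K_{k0}=-m_k(1-\tau_{-k}z^{-k})\,.
$$
At the same time we add
\begin{equation}\label{square}
m_k(1-\tau_kz^k)(1-\tau_{-k}z^{-k})
\end{equation}
to $K_{00}$. The Schur complement of the new diagonal block is the
old matrix, so the determinant is multiplied by $\prod_{k\in S}m_k$.
If $P$ is even, then $h(-k)=h(k)$ and $\tau_{-k}=\tau_k$, so the
matrix remains Hermitian.

The polynomials \eqref{square} are obtuse. They make the
coefficients $K_{00}[k]$, $k\in S$, nonpositive, and they raise the
constant term by $O(\eps)$ in total. At $k=0$ and on the finite
support of $p$, the inequality $q[k]<\big(\mu(1-p)\big)[k]$ is
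strict. Hence, for small $\eps$,
\begin{equation}\label{corner}
K_{00}\preceq\mu(1-p)\,.
\end{equation}
Note also that $K_{00}(1)=q(1)+O(\eps)$.

\smallskip
\emph{The other entries.} Let $I=\{1,\dots,N\}\sqcup S$. For
$k\in S$ put $b_k=d_k=m_k$. For $1\le i\le N$ put $b_i=b$, and let
$d_i$ be the sum of the constant term of $Q$ and those other terms
of $Q$ whose exponents occur in $K_{ii}$. All the $d_i$, $i\in I$,
are obtuse polynomials, and $d_i(1)\ge Q(1)>0$ for $1\le i\le N$.
Thus
\begin{equation}\label{sumb}
\sum_{i\in I}\frac{b_i^2}{d_i(1)}
\le\frac{Nb^2}{Q(1)}+\sum_{k\in S}m_k=O(1)\,.
\end{equation}
For $i,j\in I$, define polynomials $e_j$, $e'_i$ and $e_{ij}$ by
$$
K_{0j}=-b_j(1+e_j)\,,\qquad K_{i0}=-b_i(1+e'_i)\,,\qquad
K_{ij}=\mathbf 1_{i=j}\,d_i+b_ib_j\,e_{ij}\,.
$$
If $i$ or $j$ lies in $S$, then $e_{ij}=0$. By \eqref{err} and the
definition of $\tau_k$, for small $\eps$ the coefficient of $z^k$ in
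each of these polynomials has modulus at most $\tau_k$. Let
$$
E=\sum_k\tau_kz^k\,,
$$
where the sum is over a cube centered at $0$ that contains all their
supports. Each of the polynomials then lies between $-E$ and $E$.
By \eqref{wbound},
$$
\|E\|\le C\eps\sum_{k\in\Z^d}e^{-2\kappa|k|}=O(\eps)\,.
$$
So Lemma \ref{lmaj} applies. Let $g$ be the polynomial it provides,
and put $r=1-gK_{00}$. Since $g\succeq0$, the inequality
\eqref{corner} gives
$$
r\succeq2E\,.
$$

For every $i\in I$, add $b_ig$ times row $0$ to row $i$. Then, for
every $j\in I$, add $b_jg$ times column $0$ to column $j$. This
changes neither the determinant nor $K_{00}$. If $P$ is even, then
$g$ is even and the matrix remains Hermitian. The new entries are
\begin{gather*}
K_{0j}=-b_j(r+e_j)\,,\qquad K_{i0}=-b_i(r+e'_i)\,,\\
K_{ij}=\mathbf 1_{i=j}\,d_i
-b_ib_j\Big((g-e_{ij})+g\,(r+e'_i+e_j)\Big)\,.
\end{gather*}
Here $r+e_j\succeq E$ and $r+e'_i\succeq E$, while $g-e_{ij}\succeq0$
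and $r+e'_i+e_j\succeq0$. So the matrix is obtuse and satisfies (a)
and (b).

At $z=1$ we have $E(1)=O(\eps)$, $g(1)=O(\eps)$ and $r(1)=O(1)$.
Therefore $K_{ij}(1)=\mathbf 1_{i=j}\,d_i(1)+b_ib_j\,O(\eps)$. By
\eqref{sumb},
$$
\sum_{j\in I}K_{ij}(1)\,\frac{b_j}{d_j(1)}=b_i\big(1+O(\eps)\big)>0\,,
\qquad i\in I\,,
$$
which is (c).
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
In view of Proposition \ref{pnec}, it remains to turn the matrix $K$
of Proposition \ref{pcorr} into a network. Let
$Z=\big(K_{ij}(1)\big)_{i,j\in I}$. Its off-diagonal entries are
nonpositive, so by (c) it is a nonsingular $M$-matrix. This means
that $\det Z>0$ and $Z^{-1}$ has nonnegative entries, see
\cite[Chapter 6]{BP}. By (b), the vector $v$ defined by
$$
v_0=1\,,\qquad (v_i)_{i\in I}=Z^{-1}\big(-K_{i0}(1)\big)_{i\in I}
$$
is positive. The coordinates of $K(1)v$ indexed by $I$ vanish. The
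remaining one equals $\det K(1)/\det Z$, which is nonnegative because
$P(1)\ge0$.

It follows that
$$
\Delta(z)=\diag(v)\,K(z)\,\diag(v)
$$
is obtuse and has nonnegative row sums at $z=1$. It is Hermitian if
$P$ is even. By (b), each vertex $(0,k)$ has an edge to each of its
$2d$ nearest translates, and every other vertex has edges both to
and from the orbit $0$. So the graph is strongly connected. By
Section \ref{snet}, $\Delta$ is the Laplacian of a network. Its
determinant is a positive multiple of $P$, and it becomes $P$ after
all conductances and masses are multiplied by a suitable constant.
\end{proof}

\section{Undirected graphs}

\subsection{Characterization of Laplacian determinants}

By a \emph{periodic graph} we mean an undirected massless network.
For these, Theorem \ref{tmain} takes a form that involves only the
unit torus.

\begin{Theorem}\label{tund}
A real Laurent polynomial $P$ in $d$ variables is the characteristic
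polynomial of a connected $\Z^d$-periodic graph with positive
conductances if and only if
\begin{enumerate}
\item[\textup{(a)}] $P(z)=P(1/z)$;
\item[\textup{(b)}] $P(e^{i\phi})>0$ for $\phi\ne0$, and at $\phi=0$
this function vanishes and has a positive definite Hessian;
\item[\textup{(c)}] all nonconstant Fourier coefficients of
$\log P(e^{i\phi})$ are negative.
\end{enumerate}
\end{Theorem}

\begin{proof}
An even real polynomial is real on $\T^d$. For such a polynomial,
(b) is equivalent to (C1) and (C2), and (c) is (C3). Now apply
Proposition \ref{pnec} and Theorem \ref{tmain}.
\end{proof}

\begin{Corollary}
If $P$ has rational coefficients and satisfies
\textup{(a)--(c)}, then a positive integer multiple of $P$ is the
characteristic polynomial of a connected periodic multigraph with
unit conductances.
\end{Corollary}

\begin{proof}
We can take $b$, $\mu$, $p$, and the elementary factors of $V$ in
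Lemma \ref{lappr} to be rational. In Section \ref{scorr}, we replace
$m_k$ and $\tau_k$ by rational numbers that are larger by a factor
of at most $2$, keeping $\tau_{-k}=\tau_k$. This affects only the
implied constants. Then $w$, $E$, $g$, $K$ and $v$ are rational, so
$\Delta$ has rational conductances and $\det\Delta$ is a rational
multiple of $P$. Multiply $\Delta$ by an integer that clears all
denominators, and replace each edge of conductance $c$ by $c$
parallel edges.
\end{proof}

\subsection{One dimension}

For $d=1$, the polynomials satisfying (a) and (b) are the positive
multiples of
$$
(2-z-z^{-1})\prod_{j=1}^n(1-\lambda_jz)(1-\lambda_jz^{-1})\,,
$$
where $0<|\lambda_j|<1$ and the list of the $\lambda_j$ is invariant
under conjugation. These numbers are the multipliers of the harmonic
functions that decay at $+\infty$. We have
$k\ell_k=1+\sum_j\lambda_j^k$ for $k\ge1$, so Theorem \ref{tund}
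gives the following.

\begin{Corollary}
Such a list is the list of roots inside the unit disc of the
characteristic polynomial of a connected $\Z$-periodic graph if and
only if
$$
1+\lambda_1^k+\dots+\lambda_n^k>0\qquad\textup{for all } k\ge1\,.
$$
\end{Corollary}

For example, for $0<a<1$ the polynomial
$$
(2-z-z^{-1})(1+az^2)(1+az^{-2})
$$
comes from a periodic graph exactly when $a<1/2$. The graph cannot
be planar, because there are nonreal roots. It cannot have a single
orbit of vertices, because the coefficient of $z^2$ is positive.

\subsection{Components of Fermi varieties}

Condition (c) constrains the polynomial $P$ as a whole, but it puts
no restriction on individual factors.

\begin{Corollary}
Let $P_0=2d-\sum_i(z_i+z_i^{-1})$. If a real Laurent polynomial $F$
satisfies \textup{(a)} and \textup{(b)}, then $F\,(P_0+1)^j$ is the
characteristic polynomial of a connected periodic graph for all
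large $j$. In particular, every algebraic hypersurface in $(\C^*)^d$
disjoint from $\T^d$ is a union of components of the zero-energy
Fermi variety of such a graph.
\end{Corollary}

\begin{proof}
All nonconstant coefficients of $\log(P_0+1)$ are negative. By
Corollary \ref{cfin}, so are all but finitely many coefficients of
$\log F$. Hence $F\,(P_0+1)^j$ satisfies (a)--(c) for large $j$.

Given a hypersurface $\{G=0\}$ disjoint from $\T^d$, let $\bar G$ be
obtained from $G$ by conjugating the coefficients. The polynomial
$G\,\bar G\,G^*\,\bar G^*$ is real, even, and positive on $\T^d$, and
we take $F$ to be its product with $P_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP}
A.~Berman and R.~Plemmons,
\emph{Nonnegative matrices in the mathematical sciences},
SIAM, 1994.

\bibitem{BH}
M.~Boyle and D.~Handelman,
\emph{The spectra of nonnegative matrices via symbolic dynamics},
Ann.\ of Math.\ \textbf{133} (1991), 249--316.

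\bibitem{BS}
M.~Boyle and S.~Schmieding,
\emph{Symbolic dynamics and the stable algebra of matrices},
arXiv:2006.01051.

\bibitem{Fo}
R.~Forman,
\emph{Determinants of Laplacians on graphs},
Topology \textbf{32} (1993), 35--46.

\bibitem{GK}
A.~Goncharov and R.~Kenyon,
\emph{Dimers and cluster integrable systems},
Ann.\ Sci.\ \'Ec.\ Norm.\ Sup\'er.\ \textbf{46} (2013), 747--813.

\bibitem{HJ}
R.~Horn and C.~Johnson,
\emph{Matrix analysis},
Cambridge University Press, 1985.

\bibitem{JLL}
C.~Johnson, T.~Laffey, and R.~Loewy,
\emph{The real and the symmetric nonnegative inverse eigenvalue
problems are different},
Proc.\ Amer.\ Math.\ Soc.\ \textbf{124} (1996), 3647--3651.

\bibitem{Ke1}
R.~Kenyon,
\emph{The Laplacian on planar graphs and graphs on surfaces},
arXiv:1203.1256.

\bibitem{Ke2}
R.~Kenyon,
\emph{Determinantal spanning forests on planar graphs},
arXiv:1702.03802.

\bibitem{KOR}
K.~H.~Kim, N.~Ormes, and F.~Roush,
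\emph{The spectra of nonnegative integer matrices via formal power
series},
J.\ Amer.\ Math.\ Soc.\ \textbf{13} (2000), 773--806.

\bibitem{LLS}
T.~Laffey, R.~Loewy, and H.~\v Smigoc,
\emph{Power series with positive coefficients arising from the
characteristic polynomials of positive matrices},
Math.\ Ann.\ \textbf{364} (2016), 687--707.

\bibitem{LJ}
Y.~Le Jan,
\emph{Markov loops, coverings and fields},
arXiv:1602.02708.

\bibitem{NS}
P.~Ney and F.~Spitzer,
\emph{The Martin boundary for random walk},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{121} (1966), 116--132.

\bibitem{PP}
W.~Parry and M.~Pollicott,
\emph{Zeta functions and the periodic orbit structure of hyperbolic
dynamics},
Ast\'erisque \textbf{187--188} (1990).

\bibitem{SW}
D.~Silver and S.~Williams,
\emph{Graph complexity and Mahler measure},
arXiv:1701.06097.

\end{thebibliography}

\end{document}
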